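\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Herstein's conjecture and radical subnormal subgroups]{Herstein's conjecture and subnormal subgroups radical over a division subring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hai, Deo and Bien asked whether a subnormal subgroup of the multiplicative group of a division ring has to be central if it is radical over a proper division subring. We prove that this question is equivalent to its special case conjectured by Herstein in 1978, where the subring is the centre. This answers it in the affirmative for division rings with uncountable centre and for weakly locally finite ones.

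We then prove Herstein's conjecture, and answer the question, for every division ring in which $1$ is not a sum of additive commutators, and for every division ring with a nontrivial valuation. Neither result needs local finiteness or a large centre. The conjecture for arbitrary division rings is not settled here.
\end{abstract}

\maketitle
\vspace{4ex}

A subset of a division ring $D$ is \emph{radical} over a division subring $K$ if each of its elements has a positive power in $K$. The assertion that a subnormal subgroup of $D^*$ which is radical over the centre $F$ of $D$ must lie in $F$ is known as \emph{Herstein's conjecture}, see \cite[Conjecture~3]{H1}. Its companion from the same paper predicts that $D$ is commutative once all multiplicative commutators are radical over $F$. Herstein settled the first conjecture for torsion subgroups in \cite{H1} and for uncountable $F$ in \cite{H2}, and the second one for centrally finite $D$ in \cite{H1}. Both hold if $D$ is \emph{weakly locally finite}, i.e.\ if its finitely generated division subrings are centrally finite \cite{DBH}. Bien \cite{B} treated the case of bounded exponents, and Putcha and Yaqub that of commutators whose order modulo $F^*$ is a power of $2$; see the survey \cite{HMM}.

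Faith \cite{F} proved that a division ring radical over a proper division subring is commutative. Accordingly, Hai, Deo and Bien asked in \cite{HDB}, and again in \cite{HBD}, whether $F$ can be replaced in Herstein's conjecture by an arbitrary proper division subring. We call this \emph{the relative question}. For normal subgroups, a positive answer was conjectured by Bien and Dung \cite{BD}. It was proved for locally finite division rings in \cite{BD} and for weakly locally finite ones in \cite{DBH}. These proofs do not cover subnormal subgroups.

Kurosh's problem for division rings has recently been answered in the negative \cite{O}. So there are algebraic division rings with countable centre that are not locally finite, and it becomes worthwhile to have arguments which rely neither on counting the centre nor on finite-dimensional subalgebras being plentiful. We offer two such arguments. They do not give Herstein's conjecture in full; the remark at the end says what is left.

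\smallskip

In Section~\ref{sec:lin}, we show that a noncentral subnormal subgroup always satisfies a nontrivial linear relation. This is used in Section~\ref{sec:rel} to prove that the relative question, the conjecture of Bien and Dung and Herstein's conjecture are equivalent; see Theorem~\ref{t:power} and Corollary~\ref{c:equiv}.

In Section~\ref{sec:curve}, we describe the elements of a hypothetical counterexample and find a rational curve through $1$ which consists of them. Section~\ref{sec:main} plays these two facts against each other. The outcome is Theorem~\ref{t:main}, which establishes both conjectures of Herstein in the presence of a trace, a valuation or an algebra norm, and Corollary~\ref{c:rel}, which collects our answers to the relative question.

\section{Preliminaries and linear relations in subnormal subgroups}
\label{sec:lin}

Throughout, $D$ is a division ring with centre $F$, and tensor products are taken over $F$. A \emph{subnormal subgroup} means a subnormal subgroup of $D^*$. Two elements of $D^*$ are \emph{proportional} if they lie in the same coset of $F^*$. We write $[x,a]=x^{-1}a^{-1}xa$, and put $[x,{}_0\,a]=x$ and $[x,{}_{i+1}\,a]=[[x,{}_i\,a],a]$. The additive group generated by all $xy-yx$ is denoted by $\Com(D)$. It is an $F$-subspace of $D$.

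We shall need the following known results.

\begin{fact}\label{f:known}
\begin{enumerate}
\item \textup{(Stuth \cite{St})} A division subring of $D$ which is normalised by a noncentral subnormal subgroup is contained in $F$ or equal to $D$.
\item \textup{(\cite[14.4.4]{Sc})} Soluble subnormal subgroups are central.
\item \textup{(\cite[Theorem~10]{DBH}, \cite[Theorem~2]{H1})} Let $D$ be centrally finite. Then a subnormal subgroup radical over $F$ is central. If all multiplicative commutators are radical over $F$, then $D$ is commutative.
\end{enumerate}
\end{fact}

\begin{lem}\label{l:index}
Let $G$ be a noncentral subnormal subgroup and $h_1,\dots,h_m\in D\setminus F$. Then there is $a\in G$ such that $a^{-1}h_ia$ is not proportional to $h_i$ for any $i$.
\end{lem}

\begin{proof}
For $h\in D\setminus F$, the set $C_h=\{g\in G\mid g^{-1}hg\in F^*h\}$ is a subgroup of $G$. By B.~H.~Neumann's lemma \cite{N}, a group is not a union of finitely many subgroups of infinite index. So it suffices to show that $C_h$ has infinite index.

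Suppose not, and let $G_0\subseteq C_h$ be a normal subgroup of finite index in $G$. The map $g\mapsto[h,g]$ is a homomorphism $G_0\to F^*$, so the derived group $G_0'$ centralises $h$. The centraliser of $G_0'$ in $D$ is thus a noncentral division subring normalised by $G$. By Fact~\ref{f:known}(1), it is $D$. Hence $G_0$ is soluble, and it is central by Fact~\ref{f:known}(2).

It follows that $G$ is radical over $F$ and spans a finite-dimensional division algebra over $F$. This algebra is $D$ by Fact~\ref{f:known}(1), and Fact~\ref{f:known}(3) gives a contradiction.
\end{proof}

An ordinary linear relation need not survive the passage from $s$ to $sas^{-1}$. We therefore work with a stronger kind of relation. For $k\geq1$, let us call a finite set $S\subseteq D^*$ \emph{$k$-dependent} if its elements are pairwise non-proportional and the tensors
\[(s\otimes s^{-1})^{\otimes k}\in D^{\otimes 2k},\qquad s\in S,\]
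are linearly dependent over $F$.

\begin{prop}\label{p:dep}
A noncentral subnormal subgroup $N$ contains a $k$-dependent set for every $k\geq1$. In particular, $N$ contains pairwise non-proportional elements which are linearly dependent over $F$.
\end{prop}

\begin{proof}
Let $N=N_r\trianglelefteq\dots\trianglelefteq N_1\trianglelefteq N_0=D^*$. We prove the first assertion for $N_i$ by induction on $i$.

Let $i=0$, and assume first that $D$ contains an element $y$ transcendental over $F$. Choose pairwise coprime nonconstant polynomials $f_1,f_2,\ldots\in F[y]$ with $\deg f_j\leq j$. (Take linear ones if $F$ is infinite, and irreducible ones of degree $j$ otherwise.) For $I\subseteq\{1,\dots,n\}$, put $f_I=\prod_{j\in I}f_j$. These $2^n$ elements are pairwise non-proportional. They lie in the space $V$ of polynomials of degree at most $n^2$, and their inverses lie in $V(f_1\cdots f_n)^{-1}$. The corresponding tensors thus span a space of dimension at most $(n^2+1)^{2k}$, which is less than $2^n$ for large $n$.

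If $D$ is algebraic over $F$, then $F$ is infinite by Jacobson's theorem \cite[(13.11)]{L}. Pick $y\in D\setminus F$. Any set of more than $[F(y):F]^{2k}$ elements of the form $y+t$, $t\in F$, is $k$-dependent.

For the inductive step, let $S\subseteq N_i$ be $2k$-dependent. Apply Lemma~\ref{l:index} to $G=N_{i+1}$ and to the elements $s_1^{-1}s_2$, where $s_1,s_2\in S$ are distinct. We get $a\in N_{i+1}$ such that the elements $sas^{-1}\in N_{i+1}$, $s\in S$, are pairwise non-proportional. The linear map
\[\mu\colon D^{\otimes4}\to D^{\otimes2},\qquad x_1\otimes x_2\otimes x_3\otimes x_4\mapsto x_1ax_2\otimes x_3a^{-1}x_4,\]
sends $(s\otimes s^{-1})^{\otimes2}$ to $sas^{-1}\otimes(sas^{-1})^{-1}$. Applying $\mu^{\otimes k}$ to a relation for $S$, we see that $\{sas^{-1}\mid s\in S\}$ is $k$-dependent.

Finally, let $\sum_s c_s\,s\otimes s^{-1}=0$ be a nontrivial relation for a $1$-dependent subset of $N$, say with $c_{s_0}\neq0$. Choose an $F$-linear map $\varphi\colon D\to F$ with $\varphi(s_0^{-1})\ne0$. Then $\sum_s c_s\varphi(s^{-1})s=0$ is a nontrivial relation.
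\end{proof}

\section{The relative question}
\label{sec:rel}

The computation that opens the next proof is the familiar one behind the Cartan--Brauer--Hua theorem, which also underlies \cite{F}. For a normal subgroup, one can feed it the linearly dependent elements $1$, $y$, $1+y$. For a subnormal one, we use Proposition~\ref{p:dep} instead.

\begin{thm}\label{t:power}
Let $N$ be a subnormal subgroup which is radical over a proper division subring $K$ of $D$. Then for all $a\in N$ and $y\in D$ there is $e\geq1$ such that $a^ey=ya^e$.
\end{thm}

\begin{proof}
We may assume that $N$ is noncentral. Let $W$ be the set of all $y\in D$ which commute with some positive power of each element of $N$, the exponent depending on the element. This is a division subring containing $F$ and normalised by $N$. By Fact~\ref{f:known}(1), we only have to rule out $W=F$. Assume that this equality holds.

Put $M=NF^*$, and call $u,u'\in M$ \emph{equivalent} if $u'\in K^*F^*u$. We claim that the members of a minimal left $K$-dependent subset $\{u_1,\dots,u_m\}$ of $M$ are equivalent. Write $\sum_i c_iu_i=0$ with $c_i\in K^*$ and $c_1=1$, and let $a\in N$. Since $u_iau_i^{-1}\in N$, there is $e\geq1$ such that $d_i=u_ia^eu_i^{-1}\in K$ for all $i$. Multiplying the relation by $a^e$ from the right and by $d_1$ from the left, and subtracting, we get
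\[\sum_{i\geq2}(c_id_i-d_1c_i)u_i=0.\]
By minimality, $c_id_i=d_1c_i$. Hence $(c_iu_i)a^e=d_1(c_iu_i)$ for all $i$, and so $u_1^{-1}c_iu_i$ commutes with $a^e$. As $a$ was arbitrary, $u_1^{-1}c_iu_i\in W=F$. The claim follows.

Consequently, the left $K$-spans of the equivalence classes form a direct sum. Indeed, choose from each class a basis of its span. The union of these bases has no minimal dependent subset, so it is independent.

Now let $\{u_1,\dots,u_m\}\subseteq N$ be a minimal $F$-dependent set, say $\sum_i f_iu_i=0$ with $f_i\in F^*$. Each $f_iu_i$ belongs to $M$ and is equivalent to $u_i$. By the previous paragraph, the summands from any one class add up to zero. Minimality implies that only one class occurs, that is, $u_iu_j^{-1}\in K^*F^*$ for all $i,j$.

Let $H$ be the subgroup of $N$ generated by all these quotients $u_iu_j^{-1}$, taken over all minimal $F$-dependent subsets of $N$. Then $H$ is normal in $N$ and $H\subseteq K^*F^*$. By Proposition~\ref{p:dep}, $H$ is noncentral. Its derived group $H'$ is a subnormal subgroup contained in $K^*$, and it is noncentral by Fact~\ref{f:known}(2). So $K$ is a noncentral division subring normalised by $H'$. Fact~\ref{f:known}(1) yields $K=D$, a contradiction.
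\end{proof}

\begin{cor}\label{c:equiv}
Let $N$ be a noncentral subnormal subgroup radical over a proper division subring of $D$. There are $a,b\in N$ with the following property. Whenever a division subring $\Delta\ni a,b$ is generated by a finite set together with a subset of $F$, the group $N\cap\Delta^*$ is a counterexample to Herstein's conjecture in $\Delta$.

In particular, the following statements are equivalent:
\begin{enumerate}
\item Herstein's conjecture holds for all division rings.
\item In every division ring, a normal subgroup radical over a proper division subring is central.
\item In every division ring, a subnormal subgroup radical over a proper division subring is central.
\end{enumerate}
\end{cor}

\begin{proof}
By Fact~\ref{f:known}(2), there are $a,b\in N$ with $ab\neq ba$. The group $N\cap\Delta^*$ is then subnormal and noncentral in $\Delta^*$. By Theorem~\ref{t:power}, each of its elements has a power commuting with all the generators of $\Delta$.

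This proves the first assertion and $(1)\Longrightarrow(3)$. The implication $(3)\Longrightarrow(2)$ is trivial. Taking the centre as the subring, we see that $(2)$ contains Herstein's conjecture for normal subgroups, which is equivalent to $(1)$ by \cite[Lemma~1]{H2}.
\end{proof}

\section{Radical elements and a rational curve}
\label{sec:curve}

We treat the two conjectures of Herstein together. Let us say that $X\subseteq D^*$ is a \emph{Herstein set} if $X$ is radical over $F$ and $X$ is either a subnormal subgroup or the set of all multiplicative commutators. Both conjectures assert that Herstein sets are central. (In the second case, $X\subseteq F$ makes $D^*$ soluble, so $D$ is commutative by Fact~\ref{f:known}(2).)

Notice that there is $r\geq1$ such that
\begin{equation}\label{e:absorb}
[x,{}_r\,a]\in X\qquad\text{for all }x\in D^*\text{ and }a\in X.
\end{equation}
For the set of commutators, take $r=1$. For a subnormal subgroup, take the length of a subnormal series. \emph{In this section, $X$ is a noncentral Herstein set and $r$ is as in \eqref{e:absorb}.}

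\begin{lem}\label{l:cyclic}
Let $E$ be a commutative subfield of $D$, and let $g\in D^*$ normalise $E$ and induce on it an automorphism of finite order. If $v\in E\cup\{g\}$ is a power of an element of $X$, then $v$ commutes with $g$ and with all of $E$.
\end{lem}

\begin{proof}
Let $m$ be the order of the automorphism. The field $E_1=E(g^m)$ is commutative, and $g$ acts on it with order $m$. Its fixed field $Z$ contains $g^m$ and satisfies $[E_1:Z]=m$. Hence $\Delta=\sum_{i<m}E_1g^i$ is a finite-dimensional $Z$-algebra, and so a centrally finite division ring. Since $F\cap\Delta$ is central in $\Delta$, we can apply Fact~\ref{f:known}(3). If $X$ is a subnormal subgroup, then $X\cap\Delta^*$, which contains $v$, is central in $\Delta$. Otherwise $\Delta$ is commutative.
\end{proof}

By the Skolem--Noether theorem, each $F$-automorphism of a finite field extension of $F$ inside $D$ is induced by a conjugation. The lemma thus has the following consequence.
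\begin{itemize}
\item[$(*)$] A power of an element of $X$ which lies in a finite Galois extension of $F$ inside $D$ belongs to $F$.
\end{itemize}
In particular, $F$ is infinite.

The treatment of the prime $3$ below is akin to Wedderburn's proof that division algebras of degree $3$ are cyclic.

\begin{prop}\label{p:elements}
Let $u\in X\setminus F$, let $n$ be the order of $uF^*$ in $D^*/F^*$, and put $\lambda=u^n$.
\begin{enumerate}
\item If a prime $\ell$ divides $n$, then $\ell\neq\chr F$, and $\zeta+\zeta^{-1}\notin F$ for a primitive $\ell$th root of unity $\zeta$. In particular, $n$ is prime to $6$.
\item The minimal polynomial of $u$ over $F$ is $T^n-\lambda$.
\item $u\in\Com(D)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a prime $\ell\mid n$ and put $v=u^{n/\ell}\notin F$. The $F$-linear automorphism $\beta\colon x\mapsto v^{-1}xv$ of $D$ has order $\ell$.

Suppose that $\ell=\chr F$. Then $\beta-1$ is nonzero and nilpotent, so there is $x$ such that $d=\beta(x)-x$ is nonzero and fixed by $\beta$. The element $z=xd^{-1}$ satisfies $\beta(z)=z+1$. This contradicts Lemma~\ref{l:cyclic} for $E=F(z)$ and $g=v$. Hence $\ell\neq\chr F$.

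If $\lambda=\mu^\ell$ with $\mu\in F$, then $v\mu^{-1}$ is an $\ell$th root of unity. So $F(v)$ is Galois over $F$, contrary to $(*)$. Thus $\lambda\notin F^\ell$ and $[F(v):F]=\ell$.

Suppose that $c=\zeta+\zeta^{-1}\in F$. The simple ring $D\otimes D^{\mathrm{op}}$ acts faithfully on $D$, and $1,v,\dots,v^{\ell-1}$ are linearly independent. Therefore the minimal polynomial of $\beta$ is $T^\ell-1$. The minimal polynomial of $\zeta$ over $F$ divides both $T^\ell-1$ and $T^2-cT+1$, so there is $y\in D^*$ with
\[\beta^2(y)-c\beta(y)+y=0.\]
For $z=\beta(y)y^{-1}$, this gives $\beta(z)=c-z^{-1}$. Thus $v$ normalises $F(z)$, and Lemma~\ref{l:cyclic} shows that $\beta(z)=z$. It follows that $z^2-cz+1=0$, so $z$ is a primitive $\ell$th root of unity commuting with $v$. Then $F(z,v)$ is a splitting field of $T^\ell-\lambda$, contrary to $(*)$. This proves (1), since $\zeta+\zeta^{-1}$ equals $-2$ for $\ell=2$ and $-1$ for $\ell=3$.

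As $n$ is odd and $\lambda\notin F^\ell$ for all primes $\ell\mid n$, the polynomial $T^n-\lambda$ is irreducible \cite[Theorem~VI.9.1]{La}. This is (2).

By Wedderburn's factorisation theorem \cite[(16.9)]{L}, we have $T^n-\lambda=(T-u_n)\cdots(T-u_1)$ with each $u_i$ conjugate to $u$. Since $n>1$, we get $\sum_iu_i=0$. Moreover, $u_i-u\in\Com(D)$ because $gug^{-1}-u=g(ug^{-1})-(ug^{-1})g$. Hence $nu\in\Com(D)$, and $n$ is invertible in $F$.
\end{proof}

Next, we move a commutator along a central parameter, as Herstein does for uncountable centres in \cite{H2}. What matters for us is that the resulting curve stays in a finite-dimensional subspace of $D$.

\begin{prop}\label{p:curve}
There are $F$-linearly independent elements $e_0=1,e_1,\dots,e_m$ of $D$ and rational functions $\varphi_0,\dots,\varphi_m\in F(s)$ without poles in $F$ such that $w=\sum_je_j\varphi_j$ has the following properties:
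\begin{enumerate}
\item $w\equiv1+sc\pmod{s^2}$ for some $c\in D\setminus F$; in particular, $w(0)=1$;
\item $w(t)\in X\setminus F$ for all but finitely many $t\in F$.
\end{enumerate}
\end{prop}

\begin{proof}
Pick $a\in X\setminus F$ with minimal polynomial $T^n-\lambda$, and let $\alpha$ be the automorphism $x\mapsto a^{-1}xa$. Some conjugate $b$ of $a$ does not commute with $a$. Otherwise the conjugates of $a$ would generate a commutative noncentral subfield normalised by $D^*$, contrary to Fact~\ref{f:known}(1).

Put $f=1+\lambda s^n$. This polynomial has no root in $F$, since $n$ is odd and $\lambda$ is not an $n$th power. Let $A=D\otimes F[s,f^{-1}]$, and let $\alpha$ act on the first factor. For each $t\in F$, evaluation at $s=t$ is a ring homomorphism $A\to D$ commuting with $\alpha$. From $b^n=\lambda$, we obtain
\[(1+sb)\sum_{i<n}(-sb)^i=f.\]
So $w_0=1+sb$ is a unit of $A$. Define $w_{i+1}=w_i^{-1}\alpha(w_i)$ and $w=w_r$. As an element of $A$, $w$ can be written in the required form. By \eqref{e:absorb}, we have $w(t)=[1+tb,{}_r\,a]\in X$ for all $t\in F$.

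Induction on $i$ gives $w_i\equiv1+s(\alpha-1)^i(b)\pmod{s^2}$. Put $c=(\alpha-1)^r(b)$. If $c\in F$, then $b$ is annihilated by $(\alpha-1)^{r+1}$ as well as by $\alpha^n-1$. Since $n$ is invertible in $F$, the greatest common divisor of $(T-1)^{r+1}$ and $T^n-1$ is $T-1$. We would get $\alpha(b)=b$, which is false. This proves (1).

By (1), some $\varphi_j$ with $j\geq1$ is nonzero. It has finitely many zeros, and (2) follows.
\end{proof}

\section{Traces, valuations and norms}
\label{sec:main}

Proposition~\ref{p:curve} says that noncentral elements of $X$ come close to $1$. On the other hand, Proposition~\ref{p:elements} keeps them away from $1$ as soon as $D$ has some means of measuring this.

By a \emph{valuation} of $D$, we mean a homomorphism $\nu$ from $D^*$ to a totally ordered, possibly nonabelian, group such that $\nu(x+y)\geq\min(\nu(x),\nu(y))$ whenever $x+y\neq0$. Given an absolute value on $F$, an \emph{algebra norm} on $D$ is a norm on the $F$-space $D$ satisfying $\|xy\|\leq\|x\|\,\|y\|$.

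\begin{thm}\label{t:main}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $1$ is not a sum of additive commutators in $D$;
\item[(b)] $D$ has a nontrivial valuation;
\item[(c)] $D$ has an algebra norm with respect to a nontrivial absolute value on $F$;
\item[(d)] $F$ contains $\zeta+\zeta^{-1}$ for every root of unity $\zeta$ of prime order.
\end{enumerate}
Then every subnormal subgroup radical over $F$ is central, and $D$ is commutative provided that all its multiplicative commutators are radical over $F$.
\end{thm}

\begin{proof}
Suppose that $X$ is a noncentral Herstein set, and keep the notation of Section~\ref{sec:curve}. Case (d) contradicts Proposition~\ref{p:elements}(1) at once.

\smallskip
\underline{Case (a)}. There is an $F$-linear map $\tau\colon D\to F$ with $\tau(1)=1$ and $\tau(\Com(D))=0$. Consider the rational function $\psi=\sum_j\tau(e_j)\varphi_j$. By Propositions~\ref{p:elements}(3) and~\ref{p:curve}(2), we have $\psi(t)=\tau(w(t))=0$ for all but finitely many $t\in F$. Since $F$ is infinite, $\psi=0$. However, $\psi(0)=\tau(1)=1$.

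\smallskip
\underline{Case (b)}. Let $\mathfrak m\neq0$ be the maximal ideal of the valuation ring. At most one prime $p\neq\chr F$ lies in $\mathfrak m$. Put $I=p\mathfrak m$ if there is such a prime, and $I=\mathfrak m$ otherwise. Then $I$ is a nonzero ideal of the valuation ring which is invariant under conjugation and contains no prime $\ell\neq\chr F$. Moreover, $U=1+I$ is a normal subgroup of $D^*$.

For a prime $\ell\neq\chr F$, the map $x\mapsto x^\ell$ is injective on $U$. Indeed, if $x^\ell=y^\ell$ and $d=x-y\neq0$, then
\[0=(x^\ell-y^\ell)d^{-1}=\sum_{i=0}^{\ell-1}x^i(dyd^{-1})^{\ell-1-i}\in\ell+I,\]
which is impossible. Hence $x\mapsto x^n$ is injective on $U$ whenever $n$ is invertible in $F$.

It follows that $X\cap U\subseteq F$. For if $u\in(X\cap U)\setminus F$ has order $n$ modulo $F^*$, then $n$ is invertible in $F$ by Proposition~\ref{p:elements}(1). All conjugates of $u$ lie in $U$ and have the same $n$th power, so they coincide, and $u$ is central after all.

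Now let $a\in X\setminus F$ have order $n$ modulo $F^*$, and let $x\in U$. Then $[x,{}_r\,a]\in X\cap U\subseteq F$, whence $[x,{}_{r+1}\,a]=1$. If $[x,a]\neq1$, take the largest $i$ for which $q=[x,{}_{i+1}\,a]\neq1$, and put $z=[x,{}_i\,a]$. Then $a^{-1}za=zq$, and $a$ commutes with $q$. So $z=a^{-n}za^n=zq^n$. As $q\in U$, this forces $q=1$, a contradiction.

Thus $a$ centralises $U$, and hence $I$. But $I$ generates $D$ as a division ring: given $y\in D^*$ and $0\neq d\in I$, one of $yd$, $y^{-1}d$ lies in $I$. We conclude that $a\in F$, a contradiction.

\smallskip
\underline{Case (c)}. Let $\hat F$ and $\hat D$ be the completions, and extend the absolute value to an algebraic closure of $\hat F$. The homomorphism $D\otimes\hat F\to\hat D$ is injective because its domain is simple. So for $u\in X\setminus F$ with minimal polynomial $T^n-\lambda$, we have $\hat F[u]\cong\hat F[T]/(T^n-\lambda)$.

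Put $\varepsilon=\|u-1\|$, and let $\rho$ be any root of $T^n-\lambda$. The homomorphism $\hat F[u]\to\hat F(\rho)$, $u\mapsto\rho$, is bounded, being a linear map of finite-dimensional normed spaces over a complete field. Applying it to the powers of $u-1$, we get $|\rho-1|\leq\varepsilon$. Comparing the roots $\rho$ and $\zeta\rho$, we obtain
\[(1-\varepsilon)\,|\zeta-1|\leq2\varepsilon\qquad\text{whenever }\zeta^n=1.\]

In the archimedean case, some $n$th root of unity $\zeta$ has $|\zeta-1|\geq1$. In the nonarchimedean case, take $\zeta$ of prime order $\ell\mid n$. Then $|\zeta-1|\geq|\ell|$, because $\ell=\prod_{i=1}^{\ell-1}(1-\zeta^i)$. The numbers $|\ell|$, for primes $\ell\neq\chr F$, are positive, and all but at most one of them equal $1$. In either case, $\|u-1\|$ has a positive lower bound independent of $u\in X\setminus F$. This contradicts Proposition~\ref{p:curve}, since $w(t)\to1$ as $t\to0$ in $F^*$.
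\end{proof}

\begin{rem}
Proposition~\ref{p:curve} also recovers Herstein's theorem for uncountable $F$. In that case, infinitely many of the noncentral elements $w(t)$ have the same order $n$ modulo $F^*$. Hence $w^n\in F(s)$, and the coefficient of $s$ gives $nc\in F$. This is impossible, as $n$ is invertible in $F$.
\end{rem}

We can now return to the relative question.

\begin{cor}\label{c:rel}
Assume that $D$ is weakly locally finite, or that $F$ is uncountable, or that $D$ satisfies one of the conditions \textup{(a), (b), (d)} of Theorem~\ref{t:main}. Then every subnormal subgroup radical over a proper division subring of $D$ is central.
\end{cor}

\begin{proof}
Suppose not, and take $a,b$ as in Corollary~\ref{c:equiv}. If $D$ is weakly locally finite, let $\Delta$ be generated by $a$ and $b$; this contradicts Fact~\ref{f:known}(3). In the other cases, let $\Delta$ be generated by $F$, $a$, $b$ and, in case (b), an element of nontrivial value. Then $\Delta$ inherits the assumption made on $D$. So Herstein's conjecture holds in $\Delta$, by Theorem~\ref{t:main} or by the remark above. This contradicts Corollary~\ref{c:equiv}.
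\end{proof}

Condition (a) covers, in particular, all limits of finite-dimensional algebras of characteristic zero.

\begin{cor}\label{c:limit}
If $D$ is a unital subring of an ultraproduct of matrix rings over commutative fields of characteristic zero, then both conjectures of Herstein hold in $D$, and the relative question has a positive answer in $D$.
\end{cor}

\begin{proof}
An equation $1=\sum_i(x_iy_i-y_ix_i)$ in $D$ would hold in one of the matrix rings, by \L o\'s's theorem. Taking traces shows that this is impossible. So $D$ satisfies (a).
\end{proof}

\begin{rem}
What remains open, by Corollary~\ref{c:equiv} for the relative question too, is the case of a division ring with countable centre in which $1$ is a sum of additive commutators and which has neither a nontrivial valuation nor an algebra norm. The noncentral elements of a Herstein set there would all have order prime to $6$ modulo the centre. We have no argument against such a ring. Corollary~\ref{c:limit} shows, however, that it cannot be obtained as a limit of finite-dimensional algebras of characteristic zero.
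\end{rem}

\end{document}
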